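\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\FF{{\mathfrak F}}
\def\T{{\mathcal T}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cB{{\mathcal B}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}
\def\Res{{\rm Res}}
\def\ind{{\rm ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent {\bf #1:}}{$\Box$ \vspace{2 ex}}

\title{A short proof of Sato-Tate equidistribution for monogenized number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Shankar, S\"odergren and Templier
that monogenized number fields of degree $n$ have Sato-Tate group $S_n$
and Symplectic symmetry type. The tail estimate needed for the sieve is
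proved directly, using Hecke's theorem on the different and Minkowski's
theorem on successive minima.
\end{abstract}

\section{Introduction}

Katz and Sarnak~\cite{KS} predict that the low-lying zeros in a family of
$L$-functions are governed by a classical group, which according
to~\cite{SaShTe} can be read off from the Sato-Tate measure of the family.
Shankar, S\"odergren and Templier~\cite{SST} confirmed this for monogenized
number fields of every degree. In this paper we reprove their theorem,
including the sieve estimate on which it depends.

Fix $n\ge 2$, and let $V$ be the space of polynomials
$f(T)=T^n+a_1T^{n-1}+\cdots+a_n$. An irreducible $f\in V(\Z)$ with a root
$\theta$ defines a field $K=K_f=\Q(\theta)$, and we put
$\ind(f)=[\cO_K:\Z[\theta]]$. We call $f$ \emph{maximal} if it is
irreducible and $\ind(f)=1$; in that case $\Delta(K)=\Delta(f)$. The family
$\FF$ of \emph{monogenized fields} consists of the maximal $f$ up to the
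translations $f(T)\mapsto f(T+m)$, $m\in\Z$. Each member has an Artin
$L$-function $L(s,\rho_K)=\zeta_K(s)/\zeta(s)$, coming from the standard
representation $S_n\to\GL_{n-1}(\C)$.

As in~\cite{SST}, we represent each member by its translate with
$0\le a_1<n$, and let $\FF(x)$ be the set of those whose height
$\max_i|a_i|^{n(n-1)/i}$ is less than $x$. We write $K\in\FF(x)$ for the
fields $K_f$, listed with multiplicity. The following is
\cite[Theorem~1.1]{SST}.

\begin{theorem}\label{th:main}
For every $n\ge2$, the family $\FF$ ordered by height has Sato-Tate group
$S_n\subset\GL_{n-1}(\C)$, and its symmetry type is Symplectic.
\end{theorem}

We now make the two assertions precise. Throughout, we set
\[
H=x^{1/(n(n-1))},\qquad N=n(n+1)/2,
\]
except in Theorem~\ref{th:tail} and Section~\ref{s:tail}, where $H$ is a
free parameter. Implied constants depend only on $n$, on $\epsilon>0$, and
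on the test function when there is one.

Let $\T_n$ be the set of conjugacy classes of $S_n$. For $\tau\in\T_n$, let
$V(\F_p)^\tau$ be the set of squarefree polynomials whose irreducible
factors have the cycle lengths of $\tau$ as their degrees. By Dedekind's
theorem, a maximal $f$ reduces into $V(\F_p)^\tau$ exactly when $p$ is
unramified in $K_f$ with Frobenius class $\tau$. We denote the set of such
members of $\FF(x)$ by $\FF^{p,\tau}(x)$, and the set of members ramified
at $p$ by $\FF^{p\mid\Delta}(x)$. The first assertion of
Theorem~\ref{th:main} is the following quantitative equidistribution.

\begin{theorem}\label{th:count}
For every prime $p\le H$ and every $\tau\in\T_n$, we have
\begin{equation}\label{e:count}
\begin{array}{rcl}
|\FF(x)|&=&\displaystyle\frac{2^{n-1}n}{\zeta(2)}H^{N-1}
   +O(H^{N-3/2+\epsilon}),\\[.15in]
|\FF^{p,\tau}(x)|&=&c_{p,\tau}\,|\FF(x)|+O(H^{N-3/2+\epsilon}),\\[.1in]
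|\FF^{p\mid\Delta}(x)|&=&\displaystyle\frac1{p+1}\,|\FF(x)|
   +O(H^{N-3/2+\epsilon}),
\end{array}
\end{equation}
where
\begin{equation}\label{e:cptau}
c_{p,\tau}:=\frac{|V(\F_p)^\tau|}{p^n(1-p^{-2})}
=\frac{|\tau|}{|S_n|}+O\Bigl(\frac1p\Bigr).
\end{equation}
\end{theorem}

For $p>H$ the last two estimates hold trivially once the error is
multiplied by $p^{1/2}$. Hence Theorem~\ref{th:count} contains the counting
theorem of \cite[\S5]{SST}, where the errors are
$O(H^{N-6/5+\epsilon})$ multiplied by $1$, $p^n$ and $p^{n-1}$.

The second assertion concerns the $1$-level density. Let $\cL$ be the
average of $\log|\Delta(K)|$ over $\FF(x)$. A sum over $\gamma_K$ runs over
the nontrivial zeros $\frac12+i\gamma_K$ of $L(s,\rho_K)$ with
multiplicity. Any poles in the critical strip are counted with negative
multiplicity; see Remark~\ref{r:poles}.

\begin{theorem}\label{th:zeros}
Let $\phi$ be a function whose Fourier transform
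$\widehat\phi(u)=\int\phi(y)e^{-2\pi iuy}dy$ is smooth and supported in
$[-\alpha,\alpha]$, with $\alpha<1/(n(n-1))$. Then
\[
\lim_{x\to\infty}\frac1{|\FF(x)|}\sum_{K\in\FF(x)}\sum_{\gamma_K}
\phi\Bigl(\frac{\gamma_K\cL}{2\pi}\Bigr)=\widehat\phi(0)-\frac{\phi(0)}2 .
\]
\end{theorem}

The range obtained in~\cite{SST} is $\alpha<2/(5n(n-1)(2n+1))$.

The difficulty in these results is to show that few polynomials fail to be
maximal at a large prime. For this, \cite{SST} quotes the tail estimate of
Bhargava, Shankar and Wang~\cite{BSW}. They lift $f$ to a distinguished
orbit of a split orthogonal group on symmetric matrices, and construct a
$Q$-invariant which records the primes in question. They then count orbits
in a fundamental domain, using the Selberg sieve in the main body and the
$Q$-invariant in the cusp, with separate arguments for odd and even $n$.
In~\cite{BSW2} they replace the Selberg sieve by quantitative Hilbert
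irreducibility, which for $n\ge3$ gives a larger saving in the count of
maximal polynomials than ours. We know of no proof for general $n$ that
avoids this method. We use the following estimate instead.

\begin{theorem}\label{th:tail}
Let $H\ge2$ and $M\ge n$. The number of irreducible $f\in V(\Z)$ whose
complex roots have absolute value at most $H$, and for which $\ind(f)$ has
a prime factor greater than $M$, is
\[
O\Bigl(H^N(\log H)^{n+1}\Bigl(\frac1M+\frac1H\Bigr)\Bigr).
\]
\end{theorem}

The proof goes as follows. By Hecke's theorem, the \emph{whole} ring
$\cO_K$ acts by self-adjoint operators on a unimodular lattice. If
$p\mid\ind(f)$, then the matrix of $\theta$ on this lattice has an
eigenspace of dimension at least two modulo $p$. Apart from an easy
exceptional case, this places one diagonal entry of a symmetric matrix in
at most $n$ classes modulo $p$, and that entry has a range of length at
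least $H$ however skew the lattice is. The other entries determine $p$ up
to $O(\log H)$ choices. So a single elementary count suffices, with no
division into cusp and main body and no dependence on the parity of $n$.

Several ideas here come from earlier work. The strategy of lifting $f$ to
symmetric matrices, so that a condition modulo $p^2$ becomes one modulo
$p$, is that of~\cite{BSW}. The passage from ideal classes to pairs of
symmetric matrices is developed by Bhargava~\cite{HCL} and
Wood~\cite{Wood}, and Swaminathan~\cite{Swam} connects it with Hecke's
theorem in his study of class groups; for the lattices involved see
also~\cite{Bayer}. The sieve in one variable is the basic step of the
geometric sieve of Ekedahl~\cite{Ek} and Bhargava~\cite{geosieve}.
Lemmas~\ref{l:bases} and~\ref{l:box} are elementary counterparts of the
averaging and cusp estimates of~\cite{BG}. What appears to be new is the
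use of Hecke's theorem to detect the index, and the choice of the diagonal
entry in Lemma~\ref{l:special}.

In Section~\ref{s:setup} we deduce Theorems~\ref{th:zeros}
and~\ref{th:main} from Theorem~\ref{th:count}, by the standard argument
used in~\cite{SST}. We prove Theorem~\ref{th:tail} in
Section~\ref{s:tail} and Theorem~\ref{th:count} in Section~\ref{s:count}.

\section{General setup for the zeta functions of the family}\label{s:setup}

In this section we assume Theorem~\ref{th:count}.

\subsection{Frobenius and splitting types}

Summing \eqref{e:count} over the primes $p<y$ and using \eqref{e:cptau}, we
see that the Frobenius classes attached to the pairs $(K,p)$, with
$K\in\FF(x)$ and $p<y$, equidistribute in $\T_n$ for the measure
$\tau\mapsto|\tau|/|S_n|$ as $x,y\to\infty$ with
$\log x\ge n(n-1)\log y$. The ramified pairs have proportion tending to
zero. This is the statement that $\FF$ has Sato-Tate group $S_n$.

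Define $b_K(p^k)$ by
\[
-\frac{L'}{L}(s,\rho_K)=\sum_{p}\sum_{k\ge1}\frac{b_K(p^k)\log p}{p^{ks}}.
\]
It is the trace of the $k$-th power of Frobenius on the inertia invariants,
so $|b_K(p^k)|\le n-1$. If $p$ is unramified with Frobenius $\sigma\in S_n$,
then $b_K(p^k)+1$ is the number of fixed points of $\sigma^k$. On average
over $S_n$, the permutation $\sigma$ has one fixed point and $\sigma^2$ has
two. Therefore, for $p\le H$,
\begin{equation}\label{e:moments}
\begin{array}{rcl}
\displaystyle\frac1{|\FF(x)|}\sum_{K\in\FF(x)}b_K(p)
 &=&O(p^{-1}+H^{-1/2+\epsilon}),\\[.2in]
\displaystyle\frac1{|\FF(x)|}\sum_{K\in\FF(x)}b_K(p^2)
 &=&1+O(p^{-1}+H^{-1/2+\epsilon}).
\end{array}
\end{equation}
In the language of~\cite{SaShTe}, the family has rank zero and
Frobenius--Schur indicator $1$.

\subsection{The $1$-level density of low-lying zeros}

\begin{lemma}\label{l:conductor}
We have $\cL\sim\log x$ as $x\to\infty$.
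\end{lemma}

\begin{proof}
On $\FF(x)$ we have $1\le|\Delta(f)|\ll x$. For the lower bound we argue as
in \cite[Proposition~7]{BSW2}. Fix $0<\eta<1$ and $a_1,\dots,a_{n-1}$. Then
$\Delta(f)=\pm n^n\prod_{f'(\xi)=0}f(\xi)$, and each of the $n-1$ factors
$f(\xi)$ is $a_n$ plus a constant. So $|\Delta(f)|\le x^{1-\eta}$ holds for
only $O(H^{n(1-\eta)})$ values of $a_n$. This accounts for
$O(H^{N-1-n\eta})=o(|\FF(x)|)$ members of $\FF(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zeros}]
By the functional equation we may take $\phi$ even. Subtract the explicit
formula for $\zeta$ from that for $\zeta_K$ (see \cite[\S5.5]{IK}). The
terms coming from the poles at $s=0,1$ cancel, and we obtain
\[
\sum_{\gamma_K}\phi\Bigl(\frac{\gamma_K\cL}{2\pi}\Bigr)
=\widehat\phi(0)\frac{\log|\Delta(K)|}{\cL}
-\frac2\cL\sum_{p}\sum_{k\ge1}\frac{b_K(p^k)\log p}{p^{k/2}}\,
\widehat\phi\Bigl(\frac{k\log p}{\cL}\Bigr)+O\Bigl(\frac1\cL\Bigr).
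\]
We average over $K\in\FF(x)$. The first term gives $\widehat\phi(0)$, and
the terms with $k\ge3$ give $O(1/\cL)$. By Lemma~\ref{l:conductor}, there
is an $\eta>0$ such that only primes $p\le H^{1-\eta}$ occur when $x$ is
large. Taking $\epsilon<\eta/2$, the error terms in \eqref{e:moments}
contribute
\[
\ll\frac1\cL\sum_{p\le H^{1-\eta}}\frac{\log p}{\sqrt p}
\bigl(p^{-1}+H^{-1/2+\epsilon}\bigr)\ll\frac1\cL .
\]
What remains is the main term for $k=2$. By Mertens' theorem and partial
summation,
\[
-\frac2\cL\sum_p\frac{\log p}{p}\,
\widehat\phi\Bigl(\frac{2\log p}\cL\Bigr)\longrightarrow
-\int_0^\infty\widehat\phi(u)\,du=-\frac{\phi(0)}2 .
\]
This proves Theorem~\ref{th:zeros}, and with it Theorem~\ref{th:main}.
\end{proof}

\begin{remark}\label{r:poles}
A pole of $L(s,\rho_K)$ in the critical strip is a zero of $\zeta$ of at
least the same order. Since $\phi$ decays rapidly on $\R$ and
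$\zeta(\frac12)\ne0$, poles on the critical line contribute $O(\cL^{-2})$
and may be omitted. This is the argument by which poles are discarded
in~\cite{SST}. It does not apply to poles off the line, which can exist
only if Artin's conjecture and the Riemann hypothesis both fail. We make no
claim about the separate contribution of such poles, and this is why they
are kept in the sum.
\end{remark}

\section{A tail estimate for the index}\label{s:tail}

In this section we prove Theorem~\ref{th:tail}. All polynomials
$f\in V(\Z)$ considered here have roots of absolute value at most $H$, so
that $a_i\ll H^i$. By a \emph{triple root modulo $p$} we mean a root in
$\overline\F_p$ of multiplicity at least three.

\subsection{Polynomials with a triple root}

\begin{lemma}\label{l:triple}
The number of $f$ having a triple root modulo some prime $p>M$ is
$O(H^N(M^{-1}+H^{-1})\log H)$.
\end{lemma}

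\begin{proof}
We may assume $n\ge3$. Such a prime divides $D=\Res(f',f'')$, which does
not involve $a_n$. Given $a_1,\dots,a_{n-2}$, we have $D=0$ for at most
$n-2$ values of $a_{n-1}$, and these cases contribute $O(H^{N-n+1})$. Now
fix $a_1,\dots,a_{n-1}$ with $D\ne0$. There are $O(\log H)$ choices of $p$.
As $p>n$, the triple root $r$ is one of at most $n-1$ roots of $f'$ modulo
$p$, and $f(r)=0$ then determines $a_n$ modulo $p$. This leaves
$O((H^n/M+1)\log H)$ values of $a_n$.
\end{proof}

\subsection{Pairs of symmetric matrices}

We use the following classical result \cite[Theorem~176]{Hecke}.

\begin{theorem}[Hecke]
The class of the different $\mathfrak d$ of a number field is a square in
its ideal class group.
\end{theorem}

For each irreducible $f$, choose a fractional ideal $I$ of $\cO_K$ and an
element $\kappa\in K^\times$ with $\kappa I^2=\mathfrak d^{-1}$. The dual
of $I$ for the bilinear form $(u,v)=\Tr(\kappa uv)$ is
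$(\kappa I\mathfrak d)^{-1}=I$. Hence every $\Z$-basis $e_1,\dots,e_n$ of
$I$ gives a pair of symmetric integer matrices
\[
A_{ij}=(e_i,e_j),\qquad B_{ij}=(e_i,\theta e_j),
\]
with $\det A=\pm1$. We say that $(A,B)$ \emph{arises from $f$}. The matrix
of $\theta$ in this basis is $\Theta=A^{-1}B$. Its characteristic
polynomial is $f$, so the pair determines $f$.

We call $(A,B)$ \emph{$j$-special at $p$} if, for some
$r\in\overline\F_p$, the kernel of $rA-B$ on $\overline\F_p^{\,n}$ has
dimension at least two and contains a vector with nonzero $j$-th
coordinate.

\begin{lemma}\label{l:special}
Suppose that $p\mid\ind(f)$ and that $f$ has no triple root modulo $p$. If
$(A,B)$ arises from $f$, then there are indices $i\le j$ such that
$A_{ij}\ne0$ and $(A,B)$ is $j$-special at $p$.
\end{lemma}

\begin{proof}
As $p\mid\ind(f)$, there is a $g\in\Z[T]$ of degree less than $n$, nonzero
modulo $p$, with $g(\theta)\in p\cO_K$. Since $I$ is an $\cO_K$-module, we
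get $g(\Theta)\equiv0\pmod p$. So the minimal polynomial of $\Theta$ modulo
$p$ has degree less than $n$, and some eigenspace
$E=\ker(\Theta-r)=\ker(rA-B)$ over $\overline\F_p$ has dimension at least
two.

The form $A$ is nondegenerate modulo $p$ and $\Theta$ is self-adjoint for
it, so $E^\perp$ is the image of $\Theta-r$. If $E\subset E^\perp$, then
$\ker(\Theta-r)^2$ is strictly larger than $E$, and $r$ is a triple root.
Hence there are $u,w\in E$ with $u^tAw\ne0$, and so $u_iA_{ij}w_j\ne0$ for
some $i,j$. Exchanging $u$ and $w$ if necessary, we have $i\le j$.
\end{proof}

\subsection{Counting pairs}

Let $t=(t_1,\dots,t_n)$ denote a nondecreasing tuple of numbers of the form
$2^k$, $k\in\Z$. We put $\delta(t)=\prod_{i<j}t_j/t_i$, and let $W(t)$ be
the box of all pairs of symmetric integer matrices with
\[
|A_{ij}|\le Ct_it_j,\qquad |B_{ij}|\le CHt_it_j .
\]
Here $C$ is a sufficiently large constant depending only on $n$.

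\begin{lemma}\label{l:bases}
For every irreducible $f$ there is a tuple $t$, satisfying
\begin{equation}\label{e:shape}
t_it_{n+1-i}\asymp1\quad(1\le i\le n),\qquad
t_{i+1}\ll Ht_i\quad(1\le i<n),
\end{equation}
such that at least $\delta(t)$ elements of $W(t)$ arise from $f$.
\end{lemma}

\begin{proof}
Give $I\otimes\R$ the Euclidean norm defined by
$\|u\|^2=\sum_\sigma|\sigma(\kappa)|\,|\sigma(u)|^2$, where $\sigma$ runs
over the $n$ embeddings $K\to\C$. Then
\begin{equation}\label{e:norm}
|(u,v)|\le\|u\|\,\|v\|,\qquad\|\theta u\|\le H\|u\|.
\end{equation}
The Gram determinant of $I$ for this norm is
$|N_{K/\Q}(\kappa)|\,|\det(\sigma(e_i))|^2=|\det A|=1$. By Minkowski's
theory of successive minima \cite[Chapters V and VIII]{Cassels}, the minima
$\lambda_1\le\cdots\le\lambda_n$ of $I$ have product $\asymp1$, and $I$ has
a basis with $\|e_i\|\ll\lambda_i$. Choose $t_i$ with
$\lambda_i\le t_i<2\lambda_i$.

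The upper left $i\times(n+1-i)$ block of the invertible integer matrix $A$
cannot vanish, so $t_it_{n+1-i}\gg1$ by \eqref{e:norm}. The product of
these $n$ quantities is $\asymp1$, so each of them is $\asymp1$. Next, for
$i<n$ the $\Q$-span of $e_1,\dots,e_i$ is not stable under $\theta$,
because $f$ is irreducible. So for some $k\le i$ the vectors
$e_1,\dots,e_i,\theta e_k$ are independent. They have length $O(Ht_i)$,
which proves \eqref{e:shape}.

Now consider the bases
\[
e_j'=e_j+\sum_{i<j}c_{ij}e_i,\qquad c_{ij}\in\Z,\quad 0\le c_{ij}\le t_j/t_i.
\]
There are at least $\delta(t)$ of them. They satisfy $\|e'_j\|\ll t_j$, so
their pairs lie in $W(t)$ by \eqref{e:norm}. If two of them give the same
pair, then the unipotent map taking one basis to the other commutes with
$\theta$. It is then multiplication by an element of the field $K$, and
being unipotent it is the identity. So the pairs are distinct.
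\end{proof}

From now on $t$ satisfies \eqref{e:shape}. This implies
$\prod_it_i\asymp1$ and $H^{-n}\ll t_i\ll H^n$, so there are
$O((\log H)^n)$ such tuples.

\begin{lemma}\label{l:box}
We have $|W(t)|\ll H^N\delta(t)$.
\end{lemma}

\begin{proof}
Write $\langle y\rangle=\max(1,y)$, so that
$\langle y\rangle=y\langle1/y\rangle$. By \eqref{e:shape} we have
$Ht_it_j\gg t_it_{j+1}$ for $j<n$, and $Ht_it_n\gg1$. The products
$\prod_{i\le j}t_it_j$ and $\prod_{i<j}t_it_j$ are both $\asymp1$. Hence
the number of choices of $B$ is
\[
\ll\prod_{i\le j}\langle Ht_it_j\rangle
\asymp H^N\prod_{i\le j}\Bigl\langle\frac1{Ht_it_j}\Bigr\rangle
\ll H^N\prod_{i\le j<n}\Bigl\langle\frac1{t_it_{j+1}}\Bigr\rangle
\asymp H^N\prod_{i<j}\langle t_it_j\rangle .
\]
There are $O(\prod_{i\le j}\langle t_it_j\rangle)$ choices of $A$.
Multiplying, and replacing $i$ by $n+1-i$, we obtain
\[
|W(t)|\ll H^N\prod_{i,j}\langle t_it_j\rangle
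\asymp H^N\prod_{i,j}\langle t_j/t_i\rangle=H^N\delta(t).
\]
\end{proof}

\subsection{Sieving in one diagonal entry}

\begin{lemma}\label{l:sieve}
Suppose that $Ct_j^2\ge1$. The number of $(A,B)\in W(t)$ which arise from
an irreducible polynomial, and are $j$-special at some prime $p>M$, is
$O(|W(t)|(M^{-1}+H^{-1})\log H)$.
\end{lemma}

\begin{proof}
Fix $A$ with $\det A=\pm1$, and fix all entries of $B$ except $B_{jj}$.
This entry runs over $L\ge H$ consecutive integers. It suffices to show
that $O((L/M+1)\log H)$ of its values are counted.

We first restrict $p$. Let $v$ be the $j$-th column of $A^{-1}$, and put
\[
D=\det(v,\Theta v,\dots,\Theta^{n-1}v),\qquad\Theta=A^{-1}B.
\]
Changing $B_{jj}$ changes $\Theta$ by a matrix with image in $\Z v$. By
induction it changes $\Theta^kv$ by a combination of
$v,\dots,\Theta^{k-1}v$, so $D$ is independent of $B_{jj}$. Suppose that
some value of $B_{jj}$ is counted. Then $D\ne0$, because the characteristic
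polynomial of $\Theta$ is irreducible. Also $p\mid D$, because a matrix
with an eigenspace of dimension at least two has no cyclic vector. Since
$|D|\ll H^{O(1)}$, there are $O(\log H)$ possible primes $p$.

Now fix $p$, and let $B^0$ be the matrix $B$ with $B_{jj}$ replaced by $0$.
If $rA-B$ has corank at least two, then its rank one perturbation $rA-B^0$
is singular. So $r$ is one of at most $n$ eigenvalues of $A^{-1}B^0$ modulo
$p$. Suppose that $B$ and $B'$ are $j$-special with the same $r$. Take
$w\in\ker(rA-B)$ and $w'\in\ker(rA-B')$ with $w_jw_j'\ne0$. By symmetry of
the matrices,
\[
0=w^t(rA-B')w'-w^t(rA-B)w'=(B_{jj}-B'_{jj})\,w_jw'_j ,
\]
so $B_{jj}\equiv B_{jj}'\pmod p$. Thus $B_{jj}$ lies in at most $n$ classes
modulo $p$, and takes at most $n(L/M+1)$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
By Lemma~\ref{l:triple}, we need only count irreducible $f$ for which some
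prime $p>M$ divides $\ind(f)$ and $f$ has no triple root modulo $p$. Sort
them by the tuple $t$ of Lemma~\ref{l:bases}. Each $f$ gives at least
$\delta(t)$ pairs in $W(t)$, and different $f$ give different pairs. By
Lemma~\ref{l:special}, each of these pairs is $j$-special at $p$ for some
indices $i\le j$ with
\[
1\le|A_{ij}|\le Ct_it_j\le Ct_j^2 .
\]
So Lemma~\ref{l:sieve} applies. Together with Lemma~\ref{l:box}, it bounds
the number of $f$ belonging to $t$ by
\[
\ll\frac{|W(t)|}{\delta(t)}\Bigl(\frac1M+\frac1H\Bigr)\log H
\ll H^N\Bigl(\frac1M+\frac1H\Bigr)\log H .
\]
Summing over the $O((\log H)^n)$ tuples $t$ completes the proof.
\end{proof}

\section{Counting results}\label{s:count}

We may assume that $H>n^2$. Let $\cB$ be the set of $f\in V(\Z)$ with
$0\le a_1<n$ and $|a_i|<H^i$ for $i\ge2$. Then $\FF(x)$ is the set of
maximal elements of $\cB$, and all roots of elements of $\cB$ have absolute
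value at most $2H$.

\subsection{Local densities}

Let $U_p$ be the set of $f\in V(\Z)$ lying in the ideal
$(p,g)^2\subset\Z[T]$ for some monic $g$ that is irreducible modulo $p$.
Dedekind's criterion, in the form given by Uchida~\cite{Uchida}, says that
an irreducible $f$ lies in $U_p$ if and only if $p\mid\ind(f)$. The set
$U_p$ is translation invariant and defined modulo $p^2$, and its elements
are not squarefree modulo $p$. For squarefree $d$, put
$U_d=\bigcap_{p\mid d}U_p$, with $U_1=V(\Z)$. The next lemma is due to
Lenstra \cite[Proposition~3.5]{ABZ}.

\begin{lemma}\label{l:lenstra}
The set $U_d$ has density $1/d^2$ in $V(\Z)$.
\end{lemma}

\begin{proof}
We may assume $d=p$. Let $G$ be monic of degree $k$ and squarefree modulo
$p$. The ideals $(p,g)^2$, for the irreducible factors $g$ of $G$ modulo
$p$, are pairwise comaximal of index $p^{3\deg g}$. Their intersection has
index $p^{3k}$, and lies between $(p^2,G^2)$ and $(p,G^2)$. So it misses
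$V(\Z)$ if $2k>n$, and has density $p^{-3k}$ in $V(\Z)$ otherwise. By
inclusion-exclusion over monic $G\in\F_p[T]$, the complement of $U_p$ has
density $\sum_{\deg G\le n/2}\mu(G)p^{-3\deg G}$. This equals $1-p^{-2}$,
because $\sum_G\mu(G)z^{\deg G}=1-pz$.
\end{proof}

\begin{lemma}\label{l:congruence}
Let $S\subset V(\Z)$ be a translation invariant set of density $\nu$,
defined by congruences modulo $q\le H^2$. Then
\[
|S\cap\cB|=\nu\,2^{n-1}nH^{N-1}\bigl(1+O(q/H^2)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\nu_k$ be the density of $S$ in the slice $a_1=k$. Translation gives
$\nu_{k+n}=\nu_k$, so $\nu_0+\cdots+\nu_{n-1}=n\nu$. In each slice of
$\cB$, every class of $(a_2,\dots,a_n)$ modulo $q$ contains
$\prod_{i\ge2}(2H^i/q+O(1))=2^{n-1}H^{N-1}q^{1-n}(1+O(q/H^2))$ points.
\end{proof}

\subsection{The sieve to maximal polynomials}

Put $Y=H^{1/2}$. For irreducible $f$, let $m(f)$ be the product of the
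primes dividing $\ind(f)$.

\begin{lemma}\label{l:exceptional}
The set $\cB$ contains $O(H^{N-2})$ reducible polynomials, and
$O(H^{N-3/2+\epsilon})$ irreducible polynomials with $m(f)>Y$.
\end{lemma}

\begin{proof}
Suppose that $f=f_1f_2$ with monic factors of degrees $k$ and $n-k$. Their
$i$-th coefficients are $O(H^i)$, and the sum of their first coefficients
is $a_1=O(1)$. This gives $O(H^{N-1-k(n-k)})$ polynomials, which proves the
first claim.

If $m(f)>Y$, then $m(f)$ has either a prime factor greater than $Y$ or a
divisor $d$ with $Y<d\le Y^2$. In the first case, the translates $f(T+l)$
with $0\le l\le H$ have the same index as $f$ and roots of absolute value
at most $3H$. They are distinct as $f\in\cB$ and $l$ vary. So
Theorem~\ref{th:tail} bounds the number of such $f$ by
$O(H^{N-1+\epsilon}/Y)$. In the second case $f\in U_d$ and $d^2\le H^2$, so
Lemmas~\ref{l:lenstra} and~\ref{l:congruence} give the bound
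$\sum_{d>Y}O(H^{N-1}/d^2)=O(H^{N-1}/Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
For $f\in\cB$, let $w(f)$ be the sum of $\mu(d)$ over the squarefree
$d\le Y$ with $f\in U_d$. If $f$ is irreducible and $m(f)\le Y$, then
$w(f)$ is $1$ when $f$ is maximal and $0$ otherwise. For the other
irreducible $f$ we have $w(f)\ll H^\epsilon$, since each such $d$ divides
the nonzero integer $\Delta(f)$. For reducible $f$ we have $|w(f)|\le Y$.
By Lemma~\ref{l:exceptional}, every $S\subset V(\Z)$ therefore satisfies
\[
|S\cap\FF(x)|=\sum_{d\le Y}\mu(d)\,|S\cap U_d\cap\cB|
+O(H^{N-3/2+\epsilon}).
\]
Take either $S=V(\Z)$ and $q=1$, or $S$ the preimage of $V(\F_p)^\tau$ and
$q=p\le H$. Let $\nu$ be the density of $S$. The set $S\cap U_d$ is empty
unless $(d,q)=1$, in which case it is defined modulo $qd^2\le H^2$ and has
density $\nu/d^2$. Lemma~\ref{l:congruence} gives
\[
|S\cap\FF(x)|=\nu\,2^{n-1}nH^{N-1}
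\sum_{\substack{d\le Y\\(d,q)=1}}\frac{\mu(d)}{d^2}
+O(YqH^{N-3})+O(H^{N-3/2+\epsilon}).
\]
Here $YqH^{N-3}\le H^{N-3/2}$. Up to an error $O(1/Y)$, the sum is
$\zeta(2)^{-1}$ if $q=1$ and $\zeta(2)^{-1}(1-p^{-2})^{-1}$ if $q=p$. This
proves the first two estimates of \eqref{e:count}. The third follows by
subtraction, since $V(\F_p)$ has $p^n-p^{n-1}$ squarefree elements and so
$\sum_\tau c_{p,\tau}=p/(p+1)$.

Finally, there are $p^k/k+O(p^{k-1})$ monic irreducible polynomials of
degree $k$ over $\F_p$. If $\tau$ has $n_k$ cycles of length $k$, it
follows that
\[
|V(\F_p)^\tau|=\frac{p^n}{\prod_kk^{n_k}n_k!}+O(p^{n-1})
=\frac{|\tau|}{|S_n|}\,p^n+O(p^{n-1}),
\]
which is \eqref{e:cptau}.
\end{proof}

\begin{remark}
We also recover the fact that $100\%$ of the members of $\FF$ have Galois
group $S_n$. By Lemma~\ref{l:congruence}, the proportion of $f\in\cB$ that
reduce into $V(\F_p)^\tau$ for no $p\le z$ tends to
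$\prod_{p\le z}(1-|V(\F_p)^\tau|/p^n)$, and this product tends to $0$ as
$z\to\infty$. Since $\FF(x)$ is a positive proportion of $\cB$, almost all
its members have a Galois group meeting every conjugacy class of $S_n$. No
proper subgroup does so.
\end{remark}

\end{document}
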